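\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\set}[1]{\left\{#1\right\}}
\def\uu{\mathcal U}
\def\vv{\mathcal V}
\def\ww{\mathcal W}
\def\nn{\mathcal N}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\numberwithin{equation}{section}

\begin{document}

\title{Real numbers without universal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a non-integer base $q>1$, almost every number has a universal expansion,
that is, one which contains all finite blocks of digits. The numbers with a
unique expansion are obvious exceptions. We prove that they account for the
whole dimension of the exceptional set: in every transcendental base, and more
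generally whenever $q$ is not a weak Perron number, the set of numbers without
a universal expansion has the Hausdorff and packing dimension of the univoque
set $\uu_q$. We obtain the corresponding result for the set of bases in which
$1$ has no universal expansion.

The proof rests on a rigidity theorem valid in every non-integer base: a point
of a proper closed set invariant under the greedy and the lazy map has only
subexponentially many remainders. This also gives a formula for the dimension
in all algebraic bases other than Pisot and Salem numbers, and we exhibit such
a base in which it exceeds the dimension of $\uu_q$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Expansions in non-integer bases go back to R\'enyi \cite{R}. A number usually
has many of them, and much of the theory has grown out of two opposite
situations. The first is uniqueness, whose study began with Erd\H os,
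Horv\'ath and Jo\'o \cite{EHJ}. The set $\uu_q$ of numbers with exactly one
expansion in base $q$ is now well understood. Its topology was described by de
Vries and Komornik \cite{dVK}, and its dimension was investigated by
Glendinning and Sidorov \cite{GS}, Komornik, Kong and Li \cite{KKL}, and
Allaart and Kong \cite{AlK}.

The second situation is the existence of a \emph{universal} expansion, in
which every finite block of digits occurs. Erd\H os and Komornik \cite{EK}
connected it with a Diophantine problem: if the gaps between consecutive sums
of distinct powers of $q\in(1,2)$ tend to zero, then every number in
$(0,1/(q-1))$ has a universal expansion. Building on work of Akiyama and
Komornik \cite{AK}, Feng \cite{Fe} verified this gap condition when
$q<\sqrt2$ and $q^2$ is not a Pisot number. For larger bases, Sidorov \cite{S}
and Dajani and de Vries \cite{DV} proved that the set $\nn_q$ of numbers
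\emph{without} a universal expansion has Lebesgue measure zero. Dajani and
Jiang \cite{DJ} took up the problem of finding its Hausdorff dimension, and
showed that this dimension is one for certain Pisot numbers. We know of no
non-Pisot base $q>\sqrt2$ for which it has been determined in the literature.
In this paper we determine it for all but countably many bases, by showing
that the second situation is governed by the first.

Throughout the paper $q>1$ is a non-integer, and
\begin{equation*}
m:=\lceil q\rceil-1,\qquad a:=\frac{m}{q-1}>1,\qquad J:=[0,a],\qquad
J^\circ:=(0,a).
\end{equation*}
The \emph{digits} are $0,\ldots,m$, and a \emph{word} is a finite, possibly
empty, block of digits. An \emph{expansion} of $x\in J$ is a sequence $(c_i)$
of digits with $x=\sum_{i=1}^\infty c_iq^{-i}$. Both $\uu_q$ and $\nn_q$ are
subsets of $J$. An algebraic integer $q>1$ is a \emph{weak Perron number} if
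all its conjugates have modulus at most $q$. It is a \emph{Pisot number} if
its other conjugates have modulus less than one, and a \emph{Salem number} if
their largest modulus equals one. We write $\dim_H$ and $\dim_P$ for the
Hausdorff and the packing dimension.

\begin{theorem}\label{t11}
If $q$ is not a weak Perron number, then
\begin{equation*}
\dim_H\nn_q=\dim_P\nn_q=\dim_H\uu_q .
\end{equation*}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item The theorem applies to every transcendental base and to every
non-integer rational base. No condition on the approximation of $q$ by
algebraic numbers is needed.
\item Let $q'\approx1.787$ be the Komornik--Loreti constant \cite{KL}. For
$1<q<2$ we have $\dim_H\uu_q=0$ if and only if $q\le q'$ (\cite{GS,KKL}).
Hence, among the bases of Theorem~\ref{t11}, the same constant is the
threshold for $\nn_q$.
\item It is not enough to assume that $q$ is not a Pisot number. At the end of
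Section~\ref{s5} we give a base, neither Pisot nor Salem, for which $\uu_q$ is
countable and $\dim_H\nn_q>0$.
\end{itemize}
\end{remarks}

The analogous statement for the expansions of the number $1$ has no
exceptions. Let $\uu$ be the set of bases $q\in(1,2)$ with $1\in\uu_q$, and
let $\nn$ be the set of bases $q\in(1,2)$ with $1\in\nn_q$.

\begin{theorem}\label{t12}
For every $t\in(1,2]$ we have
\begin{equation*}
\dim_H\bigl(\nn\cap(1,t)\bigr)=\dim_H\bigl(\uu\cap(1,t)\bigr).
\end{equation*}
\end{theorem}

We deduce these theorems from two results on invariant sets. For a word
$w=c_1\ldots c_n$ set
\begin{equation*}
T_w(x):=q^nx-\sum_{i=1}^n c_iq^{n-i},
\end{equation*}
and for $x\in J$ and $n\ge0$ let
\begin{equation*}
R_n(x):=J\cap\set{T_w(x): w\text{ is a word of length }n}.
\end{equation*}
The elements of these sets are the values of the tails of the expansions of
$x$. We call them the \emph{remainders} of $x$. A set $F\subset J$ is
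\emph{invariant} if $R_1(x)\subset F$ for all $x\in F$. The set $R_1(x)$ has
one or two elements, namely the images of $x$ under the greedy and the lazy
map, so that this means invariance under both maps.

\begin{theorem}\label{t13}
For every non-integer $q>1$ and every nonempty closed invariant set $F\ne J$,
\begin{equation*}
\lim_{n\to\infty}\frac1n\log\max_{x\in F}|R_n(x)|=0 .
\end{equation*}
\end{theorem}

In particular, if some word occurs in no expansion of $x$, then $|R_n(x)|$
grows subexponentially. For transcendental $q$, this is the number of words of
length $n$ with which an expansion of $x$ can begin.

In an algebraic base, two expansions may separate and arrive later at the same
remainder. To take this into account we introduce the set
\begin{equation*}
Z:=\Bigl\{\sum_{i=1}^n s_iq^{-i}: n\ge1,\ s_i\in\set{0,\pm1,\ldots,\pm m}\Bigr\},
\end{equation*}
and we enlarge $\uu_q$ to
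\begin{equation*}
\ww_q:=\set{x\in J: y-y'\in Z\text{ for all }n\ge1\text{ and all }
y,y'\in R_n(x)\cap J^\circ}.
\end{equation*}

\begin{theorem}\label{t14}
Let $q>1$ be a non-integer.
\begin{itemize}
\item[\rm(i)] Every closed invariant set $F\ne J$ satisfies
$\dim_HF=\dim_H(F\cap\ww_q)$.
\item[\rm(ii)] If $q$ is neither a Pisot nor a Salem number, then
$\ww_q\subset\nn_q$ and
\begin{equation*}
\dim_H\nn_q=\dim_P\nn_q=\dim_H\ww_q .
\end{equation*}
Moreover, $\nn_q=\set{0,a}$ if and only if $\ww_q=\set{0,a}$.
\item[\rm(iii)] If $q$ is not a weak Perron number, then
$\ww_q\setminus\uu_q$ is countable.
\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item Parts (i) and (iii) give a dimension gap: if $q$ is not a weak Perron
number, then $J$ is the only closed invariant set of dimension larger than
$\dim_H\uu_q$.
\item Theorem~\ref{t14} does not determine $\dim_H\nn_q$ for Salem numbers.
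Nor do we prove the conjecture, discussed in \cite{AK,Fe}, that the above gap
condition holds for all non-Pisot bases below the golden ratio.
\end{itemize}
\end{remarks}

The idea of the proof of Theorem~\ref{t13} is as follows. If there are
exponentially many remainders, then many blocks of a typical expansion can be
replaced by other blocks of almost the same value. Replacements in disjoint
blocks may be combined freely. When many of them have effects of the same
order of magnitude, we obtain a long, nearly arithmetic progression in $F$,
and this forces $F=J$.

Building progressions from near coincidences is an old device, found in Drobot
\cite{Dr} and, for self-similar sets, in Fraser, Henderson, Olson and Robinson
\cite{FHOR}. The idea of collecting, at one scale, contributions from blocks
of very different lengths also underlies the variance summation in the recent
proof of the exact overlaps conjecture by Kittle and Kogler \cite{KK}; see
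\cite{O} for an independent proof. Those papers concern independent digits.
Here the available blocks depend on the preceding digits, and we use a direct
counting argument which does not rely on their results.

Section~\ref{s2} contains four preliminary lemmas. We prove
Theorem~\ref{t13} in Section~\ref{s3}, Theorems~\ref{t11} and \ref{t14} in
Section~\ref{s4}, and Theorem~\ref{t12} in Section~\ref{s5}.

\section{Some preliminary results}\label{s2}

Put $\delta:=(a-1)/q>0$. For a word $w$ of length $n$, the set
$J_w:=T_w^{-1}(J)$ is a closed interval of length $aq^{-n}$.

\begin{lemma}\label{l21}\mbox{}
\begin{itemize}
\item[\rm(i)] If $T_w(x)\in J$, then $T_u(x)\in J$ for every prefix $u$ of
$w$. The same holds with $J^\circ$ in place of $J$.
\item[\rm(ii)] If $[y,z]\subset J$ and $0\le z-y<\delta$, then
$T_c([y,z])\subset J$ for some digit $c$. The same holds with $J^\circ$ in
place of $J$.
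\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $a+m=qa$, each map $T_c^{-1}$ sends $J$ into $J$ and $J^\circ$ into
$J^\circ$.

(ii) Let $c$ be the largest digit with $c<qy$, and let $c=0$ if $y=0$. Then
$T_c(y)\ge0$, with strict inequality if $y>0$. If $c<m$, then $T_c(y)\le1$ and
hence $T_c(z)<1+q\delta=a$. If $c=m$, then $T_c(z)=a-q(a-z)\le a$, with strict
inequality if $z<a$.
\end{proof}

A sequence of digits is an expansion of $x$ if and only if $T_w(x)\in J$ for
all its prefixes $w$. By the lemma, $J_w$ is therefore the set of numbers
having an expansion which begins with $w$. Furthermore, each $x\in J^\circ$
has an \emph{inner} expansion, by which we mean that $T_w(x)\in J^\circ$ for
all its prefixes $w$.

\begin{lemma}\label{l22}
Let $F\ne J$ be a nonempty closed invariant set.
\begin{itemize}
\item[\rm(i)] $F$ is nowhere dense and $F\subset\nn_q$.
\item[\rm(ii)] The box dimension of $F$ exists and equals $\dim_HF$.
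\item[\rm(iii)] There is an integer $r\ge1$ such that $F$ contains no strictly
monotone sequence $x_0,\ldots,x_r$ satisfying
\begin{equation}\label{21}
\max_{1\le i\le r}|x_i-x_{i-1}|\le q\min_{1\le i\le r}|x_i-x_{i-1}| .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every nonempty open subinterval of $J$ contains some $J_w$. If
$J_w\subset F$, then $J=T_w(J_w)\subset F$, which is excluded. Hence $F$ is
nowhere dense. There is also a word $w$ with $J_w\cap F=\varnothing$, and by
invariance it occurs in no expansion of a point of $F$.

(ii) Let $U$ be a set meeting $F$, with diameter $\rho\in(0,\delta)$. Then
$F\cap U$ lies in a closed subinterval of $J$ of length $\rho$. Applying
Lemma~\ref{l21}~(ii) until the length of the image reaches $\delta$, we obtain
a similarity of ratio at least $\delta/\rho$ which maps $F\cap U$ into $F$.
For a compact set with this property the box dimension exists and equals the
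Hausdorff dimension \cite[Theorem~3.1]{Fa}.

(iii) Divide $J$ into finitely many intervals of length at most $\delta/2$. By
(i) there is an $\varepsilon>0$ such that each of them contains an open
interval of length $\varepsilon$ disjoint from $F$. The same is then true of
every closed subinterval of $J$ of length at least $\delta$.

Let $x_0,\ldots,x_r\in F$ be strictly monotone and satisfy \eqref{21}. After
applying Lemma~\ref{l21}~(ii) repeatedly, we may assume that
$\delta\le|x_r-x_0|\le a$. Then
$\varepsilon\le\max_i|x_i-x_{i-1}|\le qa/r$. Thus any $r>qa/\varepsilon$ has
the required property.
\end{proof}

For a nonempty open interval $B\subset J$ we set
\begin{equation*}
F_B:=\set{x\in J: T_w(x)\notin B\text{ for every word }w}.
\end{equation*}
This is a closed invariant set which contains $0$ and $a$ and is disjoint from
$B$. We denote by $\mathcal B$ the countable family of nonempty open
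subintervals of $(0,1)$ with rational endpoints.

\begin{lemma}\label{l23}
Every $x\in\nn_q\cap J^\circ$ has a remainder in $F_B\cap J^\circ$ for some
$B\in\mathcal B$. Consequently,
\begin{equation}\label{22}
\nn_q\subset\bigcup_{B\in\mathcal B}\ \bigcup_w T_w^{-1}(F_B).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x\in J^\circ$ has no such remainder. Let $w$ be a word with
$T_w(x)\in J^\circ$, and let $u$ be any word. For large $k$ the interior of
$J_{0^ku}$ lies in $(0,1)$, so that it contains some $B\in\mathcal B$. Since
$T_w(x)\notin F_B$, we have $T_{wv}(x)\in B$ for some word $v$, and then
$T_{wv0^ku}(x)\in J^\circ$. Starting with the empty word and letting $u$ run
through all words, we construct a universal expansion of $x$.
\end{proof}

We call the integer $\lfloor-\log_q|h|\rfloor$ the \emph{depth} of a real
number $h\ne0$. Thus $h$ has depth $d$ if and only if
$q^{-d-1}<|h|\le q^{-d}$. For a finite set $A\subset\RR$ and $y\in A$, let
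$D(A,y)$ be the set of depths of the numbers $z-y$ with $z\in A$, $z\ne y$. We
write $Q:=\lceil 2q\rceil$, and $H$ denotes Shannon entropy.

\begin{lemma}\label{l24}
If a random variable $Y$ takes its values in a finite set $A\subset\RR$, then
\begin{equation*}
H(Y)\le(\log Q)\ \EE\,|D(A,Y)| .
\end{equation*}
\end{lemma}

\begin{proof}
We first show by induction on $|A|$ that
\begin{equation}\label{23}
\sum_{y\in A}Q^{-|D(A,y)|}\le1 .
\end{equation}
This is clear if $|A|=1$. Otherwise let $\Delta>0$ be the diameter of $A$, and
split $A$ into at most $Q$ nonempty sets $A_i$ of diameter at most
$\Delta/(2q)$. For each $y\in A_i$ there is a $z\in A$ with
$|z-y|\ge\Delta/2$. The depth of $z-y$ is smaller than every element of
$D(A_i,y)$, whence $|D(A,y)|\ge|D(A_i,y)|+1$. By the induction hypothesis,
each $A_i$ contributes at most $1/Q$ to the sum in \eqref{23}.

Now let $p(y)$ be the probability that $Y=y$. By Jensen's inequality and
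\eqref{23},
\begin{equation*}
H(Y)-(\log Q)\,\EE\,|D(A,Y)|=\EE\log\frac{Q^{-|D(A,Y)|}}{p(Y)}\le0 .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{t13}}\label{s3}

Let $F\ne J$ be a nonempty closed invariant set, let $r$ be given by
Lemma~\ref{l22}~(iii), and fix a positive integer $k$. We are going to divide
an expansion into blocks in $k$ different ways.

For $\ell\ge1$ let $d(\ell)$ be the largest depth of the finitely many nonzero
numbers of the form
\begin{equation*}
\sum_{i=0}^{\ell-1}s_iq^i,\qquad s_i\in\set{0,\pm1,\ldots,\pm m},
\end{equation*}
and let $d_0$ be the depth of $a$. The function $d(\ell)$ is nondecreasing,
and
\begin{equation}\label{31}
D(R_\ell(y),z)\subset[d_0,d(\ell)]\quad\text{for all}\quad y\in J
\text{ and } z\in R_\ell(y).
\end{equation}
Choose a positive integer $e_1$ such that
\begin{equation}\label{32}
rq^{-e_1}\le1/q .
\end{equation}
Starting with $\ell_0:=1$, choose for $i=1,\ldots,k$ successively a multiple
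$\ell_i>\ell_{i-1}$ of $\ell_{i-1}$, and an integer $e_{i+1}$, such that
\begin{equation}\label{33}
\ell_i\ge k(e_i-d_0+1)\quad\text{and}\quad e_{i+1}=\max\set{e_i,d(\ell_i)}.
\end{equation}

Let $x\in F$, let $n$ be a multiple of $\ell_k$, and let $w=c_1\ldots c_n$ be
a word with $T_w(x)\in J$. We write $y_j:=T_{c_1\ldots c_j}(x)$ for
$0\le j\le n$. A \emph{mark} of $w$ is a triple $(i,j,d)$ of integers such
that $1\le i\le k$, $j\in\set{\ell_i,2\ell_i,\ldots,n}$,
\begin{equation*}
d\in D\bigl(R_{\ell_i}(y_{j-\ell_i}),y_j\bigr)\quad\text{and}\quad d>e_i .
\end{equation*}
We call the set of indices $\set{j-\ell_i+1,\ldots,j}$ its \emph{support}, and
the number $j+d$ its \emph{date}. By definition, the digits in the support can
be changed so that $y_j$ is replaced by a point $z\in J$ for which $z-y_j$ has
depth $d$. We fix such a replacement for each mark. The date is the time at
which the resulting difference reaches order one if the later digits are left
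unchanged.

\begin{lemma}\label{l31}
For every integer $\tau$, fewer than $2r$ marks of $w$ have date $\tau$.
\end{lemma}

\begin{proof}
First we show that distinct marks $(i,j,d)$ and $(i',j',d')$ with date $\tau$
have disjoint supports. If $i=i'$, then $j\ne j'$ and this is clear. Let
$i'<i$. Since $\ell_{i'}$ divides $\ell_i$, the supports can meet only if the
second is contained in the first. In that case $j'\le j$, while
$d'\le d(\ell_{i'})\le e_i<d$ by \eqref{31} and \eqref{33}. This contradicts
$j'+d'=j+d$.

Now assume that there are $2r$ marks with date $\tau$. Consider the one whose
support comes last, and let $t+1$ be the first index at which its replacement
differs from $w$. Then $\tau-t>e_1$. By Lemma~\ref{l21}~(i), two different
digits send $y_t$ into $J$. Hence $1\le qy_t\le a+m-1$, that is,
\begin{equation}\label{34}
1/q\le y_t\le a-1/q .
\end{equation}

The supports of the other $2r-1$ marks lie in $\set{1,\ldots,t}$. Carrying out
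the replacement of such a mark $(i,j,d)$ changes $y_t$ by
$h=q^{t-j}(z-y_j)$, and since $j+d=\tau$ we have
\begin{equation}\label{35}
q^{t-\tau-1}<|h|\le q^{t-\tau}.
\end{equation}
Among these $2r-1$ numbers we can choose $r$ of the same sign, say
$h_1,\ldots,h_r$. The supports being disjoint, we may carry out several of the
replacements at once, and their effects add up. Therefore each of the numbers
\begin{equation*}
x_s:=y_t+h_1+\cdots+h_s,\qquad s=0,\ldots,r,
\end{equation*}
has the form $T_u(x)$ for a word $u$ of length $t$. By \eqref{32}, \eqref{34}
and \eqref{35} these numbers belong to $J$. Hence they are remainders of $x$,
and they belong to $F$ by invariance and Lemma~\ref{l21}~(i). They form a
strictly monotone sequence satisfying \eqref{21}, contrary to the choice of
$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t13}]
Let $x\in F$ and let $n$ be a multiple of $\ell_k$. For each element of
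$R_n(x)$ select one word of length $n$ which sends $x$ to it, and let $w$ be
uniformly distributed over the selected words. Then $y_0=x,y_1,\ldots,y_n$ are
random variables, and $H(y_n)=\log|R_n(x)|$.

Fix $i\in\set{1,\ldots,k}$, and let $j$ run over
$\set{\ell_i,2\ell_i,\ldots,n}$. Given $y_{j-\ell_i}$, the variable $y_j$
takes its values in $R_{\ell_i}(y_{j-\ell_i})$. The chain rule and
Lemma~\ref{l24} yield
\begin{equation*}
\log|R_n(x)|\le\sum_jH(y_j\mid y_{j-\ell_i})
\le(\log Q)\sum_j\EE\,\bigl|D\bigl(R_{\ell_i}(y_{j-\ell_i}),y_j\bigr)\bigr| .
\end{equation*}
By \eqref{31} and \eqref{33}, each of the $n/\ell_i$ sets on the right has at
most $e_i-d_0+1\le\ell_i/k$ elements not exceeding $e_i$. The expected number
of marks with first coordinate $i$ is therefore at least
\begin{equation*}
\frac{\log|R_n(x)|}{\log Q}-\frac nk .
\end{equation*}
All dates lie between $1$ and $n+d(\ell_k)$. Summing over $i$ and using
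Lemma~\ref{l31}, we obtain
\begin{equation*}
k\,\frac{\log|R_n(x)|}{\log Q}-n\le2r\bigl(n+d(\ell_k)\bigr).
\end{equation*}
This holds for all $x\in F$ and all multiples $n$ of $\ell_k$. Since
$1\le|R_{n+1}(x)|\le(m+1)|R_n(x)|$ for all $n$, it follows that
\begin{equation*}
\limsup_{n\to\infty}\frac1n\log\max_{x\in F}|R_n(x)|\le\frac{(2r+1)\log Q}{k}.
\end{equation*}
The number $r$ does not depend on $k$, so that we may let $k\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{t11} and \ref{t14}}\label{s4}

For two words $w,w'$ of the same length, the difference $T_w(x)-T_{w'}(x)$
does not depend on $x$. Hence the complement of $\ww_q$ in $J$ is open. Thus
$\ww_q$ is closed, and it is clearly an invariant set containing $\uu_q$. It
also follows from the definition of $Z$ that
\begin{equation}\label{41}
y-y'\notin Z\quad\Longrightarrow\quad T_w(y)-T_{w'}(y')\notin Z
\end{equation}
whenever $w$ and $w'$ have the same length. Since $0\in Z$, in this case we
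have $T_w(y)\ne T_{w'}(y')$.

We call $x$ a \emph{branching point} if $T_c(x)\in J^\circ$ for two different
digits $c$. In the next proposition we evaluate expansions at conjugates of
$q$, as in \cite{EK,AK}. Perron numbers play a similar role in the work of
Sidorov and Solomyak \cite{SS}, and for $1<q<2$ a statement close to part~(ii)
appears in \cite[Lemma~3.2]{CFMZ}.

\begin{proposition}\label{p41}\mbox{}
\begin{itemize}
\item[\rm(i)] If $\ww_q$ contains a branching point, then $q$ is a weak Perron
number.
\item[\rm(ii)] If $\ww_q=J$, then $q$ is a Pisot or a Salem number.
\end{itemize}
\end{proposition}

\begin{proof}
Since $a>1$, the interval $J$ contains branching points. So in both parts
there is a point $x^*\in\ww_q$ such that $R_1(x^*)=\set{y,y+1}$ with
$y,y+1\in J^\circ$. (There is no third element, because either $m=1$ or
$a<2$.) In particular $1\in Z$, and $q$ is algebraic.

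Put $W:=\ww_q\cap J^\circ$. Let $\sigma$ be an embedding of $\QQ(q)$ into
$\CC$, or into a complete non-archimedean valued field, such that
$p:=\sigma(q)$ satisfies $|p|>1$. For $x\in W$ we define
\begin{equation*}
\varphi(x):=\sum_{i=1}^\infty c_ip^{-i},
\end{equation*}
where $(c_i)$ is an inner expansion of $x$. If $(c_i')$ is another one, then
$\sum_{i=1}^n(c_i-c_i')q^{n-i}\in Z$ for all $n$. As $\sigma(Z)$ is bounded,
it follows that $\sum_{i=1}^\infty(c_i-c_i')p^{-i}=0$. Hence $\varphi$ is well
defined. It is bounded, and
\begin{equation}\label{42}
\varphi(T_c(x))=p\,\varphi(x)-c\quad\text{whenever}\quad x\in W
\text{ and } T_c(x)\in J^\circ .
\end{equation}
Taking $x=x^*$ we get
\begin{equation}\label{43}
\varphi(y+1)-\varphi(y)=1 .
\end{equation}

(i) Call two points of $W$ \emph{neighbours} if one and the same map $T_c$
sends both into $J^\circ$. The points $x_j:=(y+1+j)/q$, $0\le j<m$, satisfy
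$R_1(x_j)=R_1(x^*)$, so that they belong to $W$. The intervals
\begin{equation*}
(0,x_0],\ [x_0,x_1],\ \ldots,\ [x_{m-1},a)
\end{equation*}
are sent into $J^\circ$ by $T_0,T_1,\ldots,T_m$ respectively. Therefore any
two points of $W$ are joined by a finite monotone chain of neighbours.

Suppose that $q$ is not an algebraic integer. Then we can choose $\sigma$
non-archimedean. Let
\begin{equation*}
S:=\sup_{x,x'\in W}|\varphi(x)-\varphi(x')| .
\end{equation*}
We have $0<S<\infty$ by \eqref{43}. For neighbours, \eqref{42} gives
$|\varphi(x)-\varphi(x')|\le S/|p|$. Applying the ultrametric inequality along
a chain, we obtain $S\le S/|p|$, which is impossible.

Next suppose that $q$ has a complex conjugate $p$ with $|p|>q$, and let
\begin{equation*}
S:=\sup\set{\frac{|\varphi(x)-\varphi(x')|}{|x-x'|}: x,x'\in W,\ x\ne x'} .
\end{equation*}
When we pass from two neighbours to their images, the quotient is multiplied
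by $|p|/q>1$. By Lemma~\ref{l21}~(ii), two points of $W$ at distance less than
$\delta$ are neighbours. It is therefore enough to take the supremum over
$|x-x'|\ge\delta$, whence $S<\infty$. Also $S\ge1$ by \eqref{43}. For
neighbours the quotient is at most $Sq/|p|$. Adding along a monotone chain, we
obtain $S\le Sq/|p|$, which is again impossible.

(ii) By (i), $q$ is an algebraic integer. Assume that it is neither a Pisot
nor a Salem number. Then we may take for $p$ a complex conjugate of $q$ with
$p\ne q$ and $|p|>1$. The function $\varphi$ is now defined on $J^\circ$. It
is continuous, because by Lemma~\ref{l21}~(ii) two points at distance less
than $\delta q^{-n}$ have inner expansions with the same first $n$ digits.

Since $q<m+1$ is not a Pisot number, Feng's theorem \cite[Theorem~1.1]{Fe}
states that the numbers
\begin{equation*}
h=\sum_{i=0}^{n-1}s_iq^i,\qquad n\ge1,\quad s_i\in\set{0,\pm1,\ldots,\pm m},
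\end{equation*}
are dense in $\RR$. Each such $h$ equals $T_w-T_{w'}$ for two words of length
$n$. If $x,x+h\in J^\circ$, then we may iterate \eqref{42} along $w$ and along
$w'$, starting from $T_{w'}^{-1}(x)$. This gives
$\varphi(x+h)-\varphi(x)=\sigma(h)$, independently of $x$. Hence
\begin{equation*}
\varphi(x+h)-2\varphi(x)+\varphi(x-h)=0\quad\text{whenever}\quad
x\pm h\in J^\circ,
\end{equation*}
and by continuity this holds for all real $h$. Thus $\varphi$ is affine. Its
slope is $1$ by \eqref{43}. Comparing slopes in \eqref{42} we get $p=q$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t14}]
(i) Adding the points $0$ and $a$ to $F$ if necessary, we may assume that the
closed invariant set $F\cap\ww_q$ is nonempty. Fix $s>\dim_H(F\cap\ww_q)$. By
Lemma~\ref{l22}~(ii) there is an $\ell\ge1$ such that $F\cap\ww_q$ is covered
by intervals $I_1,\ldots,I_N$, open relative to $J$ and of length less than
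$\delta q^{-\ell}$, where $1\le N\le q^{s\ell}$. By Lemma~\ref{l21}~(ii) there
are words $u_1,\ldots,u_N$ of length $\ell$ with $T_{u_i}(I_i)\subset J$.

The compact set $C:=F\setminus(I_1\cup\cdots\cup I_N)$ is disjoint from
$\ww_q$. So each point of $C$ has a neighbourhood which is sent into $J^\circ$
by two words of the same length, the difference of the two images lying
outside $Z$. We take a finite subcover and prolong the words, using
\eqref{41}. This gives an $L\ge\ell$ and, for each $y\in C$, two words $w(y)$
and $w'(y)$ of length $L$ such that
\begin{equation*}
T_{w(y)}(y)\in J,\quad T_{w'(y)}(y)\in J\quad\text{and}\quad
T_{w(y)}(y)-T_{w'(y)}(y)\notin Z .
\end{equation*}

We now move in $F$ according to the following rule. From a point
$y\in F\setminus C$ we make a \emph{plain step} to $T_{u_i}(y)$, where $i$ is
the least index with $y\in I_i$. From a point $y\in C$ we make a \emph{free
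step}, using either $w(y)$ or $w'(y)$.

Let $x\in F$, and let $b$ be the least number of free steps on a path of $n$
steps starting from $x$. Stopping each path after its $b$th free step, we
obtain $2^b$ words of length at most $nL$. We prolong them to words of length
$nL$ which send $x$ into $J$. Any two of them separate at a free step, so that
by \eqref{41} they give different remainders. Hence
\begin{equation*}
b\le b_n:=\log_2\max_{y\in F}|R_{nL}(y)| ,
\end{equation*}
and $b_n=o(n)$ by Theorem~\ref{t13}.

Thus every $x\in F$ belongs to an interval $J_w$, where $w$ is a concatenation
of $n$ words of which at most $b_n$ are arbitrary words of length $L$, while
the others are among $u_1,\ldots,u_N$. These intervals have length at most
$aq^{-n\ell}$, and their number is at most
\begin{equation*}
N^n\sum_{0\le b\le b_n}\binom nb(m+1)^{Lb}\le q^{sn\ell}e^{o(n)}
\qquad(n\to\infty).
\end{equation*}
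Therefore $\dim_HF\le s$, and (i) follows.

(ii) By Proposition~\ref{p41}~(ii) we have $\ww_q\ne J$, so that
$\ww_q\subset\nn_q$ by Lemma~\ref{l22}~(i). By part~(i) and
Lemma~\ref{l22}~(ii), each set $F_B$ has box dimension at most
$\dim_H\ww_q$. Since the union in \eqref{22} is countable,
\begin{equation*}
\dim_H\ww_q\le\dim_H\nn_q\le\dim_P\nn_q\le\dim_H\ww_q .
\end{equation*}

It remains to show that $\ww_q=\set{0,a}$ implies $\nn_q=\set{0,a}$. Let
$K:=[\kappa,a-\kappa]$, where $0<\kappa<(a-1)/2$. As $K$ has length greater
than one, a point $y\in J^\circ$ is sent into the interior of $K$ by some
digit, unless $T_0(y)\le\kappa$ or $T_m(y)\ge a-\kappa$. These two cases do
not occur for $y\in K$, and in them the digit $0$, respectively $m$,
multiplies the distance to the nearest endpoint of $J$ by $q$. Hence every
point of $J^\circ$ can be brought into the interior of $K$ and kept there.

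Since $K\cap\ww_q=\varnothing$, we may use compactness and \eqref{41} as in
(i). We find an $L$ such that, for each $y\in K$, the set $R_L(y)\cap K$
contains two points whose difference is not in $Z$. Then $|R_{nL}(y)|\ge2^n$
for all $y\in K$ and all $n$. By Theorem~\ref{t13} no set $F_B$ meets $K$, and
by invariance no set $F_B$ meets $J^\circ$. Lemma~\ref{l23} now gives
$\nn_q=\set{0,a}$.

(iii) By Proposition~\ref{p41}~(i), the invariant set $\ww_q$ contains no
branching point. So if two expansions of $x\in\ww_q$ first differ at the $n$th
digit, then $R_n(x)$ contains $0$ or $a$. Only countably many numbers have $0$
or $a$ as a remainder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t11}]
Pisot and Salem numbers are weak Perron numbers. The theorem therefore follows
from parts (ii) and (iii) of Theorem~\ref{t14}.
\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s5}

In this section the base varies in $(1,2)$, so that the digits are $0$ and
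$1$. We write $T_{w,q}$ and $F_{B,q}$ to indicate the base, and
$\pi_q(c):=\sum_{i=1}^\infty c_iq^{-i}$. For $B\in\mathcal B$ let
\begin{equation*}
\Sigma_{B,q}:=\set{c\in\set{0,1}^\NN:\pi_q(c)\in F_{B,q}} .
\end{equation*}
This set is invariant under the shift. Let $\mathcal L_n(B,q)$ be the set of
words of length $n$ which occur in its elements. Equivalently, these are the
words of length $n$ with which its elements begin.

\begin{lemma}\label{l51}
Let $B\in\mathcal B$ and $q_0\in(1,2)$.
\begin{itemize}
\item[\rm(i)] For each $n$ we have
$\mathcal L_n(B,q)\subset\mathcal L_n(B,q_0)$ for all $q$ close enough to
$q_0$.
\item[\rm(ii)] If $q_0$ is transcendental, then
\begin{equation*}
\limsup_{n\to\infty}\frac{\log|\mathcal L_n(B,q_0)|}{n\log q_0}
\le\dim_H\uu_{q_0}.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each of the conditions $T_{w,q}(\pi_q(c))\notin B$ is closed in $(q,c)$.
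If $q_j\to q_0$ and each $\Sigma_{B,q_j}$ contains a sequence beginning with a
given word, then by compactness so does $\Sigma_{B,q_0}$. There are only
finitely many words of length $n$, and (i) follows.

(ii) We work in base $q_0$ and put $F:=F_{B,q_0}$. By Theorem~\ref{t14}~(i),
(iii) and Lemma~\ref{l22}~(ii), the box dimension $s$ of $F$ is at most
$\dim_H\uu_{q_0}$. Cover $F$ by $q_0^{sn+o(n)}$ closed intervals $I$ of length
$aq_0^{-n}$. If $w\in\mathcal L_n(B,q_0)$, then $J_w$ meets one of the sets
$F\cap I$. Since $J_w$ is as long as $I$, it contains the smallest or the
largest point of $F\cap I$.

As $q_0$ is transcendental, different words of length $n$ define different
maps $T_w$. Hence a point $x$ lies in exactly $|R_n(x)|$ of the corresponding
intervals $J_w$, and
\begin{equation*}
|\mathcal L_n(B,q_0)|\le2q_0^{sn+o(n)}\max_{x\in F}|R_n(x)| .
\end{equation*}
We conclude by Theorem~\ref{t13}.
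\end{proof}

\begin{proof}[Proof of Theorem~\ref{t12}]
The remainders along a universal expansion are dense in $J$, so that one of
them is a branching point. Hence $\uu\subset\nn$. Kalle, Kong, Li and L\"u
\cite{KKLL} proved (see also \cite{AlK}) that
\begin{equation*}
\dim_H\bigl(\uu\cap(1,t)\bigr)=\max_{1<q\le t}\dim_H\uu_q .
\end{equation*}
Fix a number $s$ larger than this value. In view of \eqref{22}, it suffices to
show that for each word $w$ and each $B\in\mathcal B$ the set
\begin{equation*}
E:=\set{q\in(1,t): T_{w,q}(1)\in F_{B,q}}
\end{equation*}
has Hausdorff dimension at most $s$.

Let $q_0\in(1,t)$ be transcendental. By Lemma~\ref{l51} there are an $n\ge1$
and numbers $1<q_1<q_0<q_2<2$ such that $\mathcal L:=\mathcal L_n(B,q_0)$
satisfies
\begin{equation*}
|\mathcal L|\le q_1^{sn}\quad\text{and}\quad
\mathcal L_n(B,q)\subset\mathcal L\quad\text{for all}\quad q\in(q_1,q_2).
\end{equation*}
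In each base $q\in E\cap(q_1,q_2)$, the number $1$ thus has an expansion
consisting of $w$ followed by words from $\mathcal L$.

Suppose that $\pi_q(c)=\pi_p(c')=1$, where $q_1<q<p<q_2$ and the sequences
$c,c'$ have the same first $N$ digits. Then
\begin{equation*}
1-\frac{p^{-N}}{p-1}\le\pi_p(c)\le\frac qp\,\pi_q(c)=\frac qp ,
\end{equation*}
whence $p-q\le2q_1^{-N}/(q_1-1)$. It follows that for every $j\ge1$ the set
$E\cap(q_1,q_2)$ is covered by $|\mathcal L|^j\le q_1^{snj}$ sets of diameter
at most $2q_1^{-nj}/(q_1-1)$. Therefore $\dim_H(E\cap(q_1,q_2))\le s$.

Countably many of the intervals $(q_1,q_2)$ cover all transcendental numbers
in $(1,t)$, and the remaining bases form a countable set. Hence
$\dim_HE\le s$.
\end{proof}

We end with the example announced in the introduction. Non-Pisot bases in
which the midpoint of $J$ has only finitely many remainders were found by
Borwein and Hare \cite{BH}. We take a base of this kind and enlarge the finite
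set of remainders to a Cantor set.

\begin{example}
Let $q\approx1.77689$ be the root in $(1.7768,1.7769)$ of
\begin{equation*}
f(z)=z^7-z^6-z^5-z^4+z^3-z^2+z-1 .
\end{equation*}
Since $q<q'$, the set $\uu_q$ is countable \cite{GS}.

We have $f\equiv(z-1)^7\pmod2$ and $f(1)=-2$, so that $f(z+1)$ is irreducible
by Eisenstein's criterion. Thus $q$ has odd degree and is not a Salem number.
Nor is it a Pisot number. Indeed, put
\begin{equation*}
g(z):=-\frac{f(z)}{z^7f(1/z)}=1+2z^2+\cdots\quad\text{and}\quad
b(z):=\frac{1-qz}{q-z}.
\end{equation*}
Then $|g|=1$ on the unit circle, and $b$ is an automorphism of the unit disc
vanishing at $1/q$. If $q$ were a Pisot number, then $b^{-1}\circ(gb)$ would
be a holomorphic self-map of the disc fixing $0$ with derivative $1$. The
Schwarz lemma would give $g\equiv1$, which is false.

In the coordinate $\xi=2x-a$ the interval $J$ becomes $[-a,a]$, and the maps
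$T_0,T_1$ become $\xi\mapsto q\xi\pm1$. If $|\xi|>\delta\approx0.1616$, then
the only image of $\xi$ in $[-a,a]$ is $q\xi-\operatorname{sgn}\xi$. Set
$\eta_1:=1$ and $\eta_{j+1}:=q\eta_j-\operatorname{sgn}\eta_j$. To three
decimal places,
\begin{equation*}
(\eta_1,\ldots,\eta_7)=(1,\ 0.777,\ 0.380,\ -0.324,\ 0.424,\ -0.246,\ 0.563),
\end{equation*}
and $\eta_8=f(q)=0$. These values satisfy
\begin{equation*}
|\eta_j|-\tfrac14q^{j-8}>0.166>\delta\quad\text{for}\quad 1\le j\le7 .
\end{equation*}
Hence, if $|q^8\xi|\le1/4$, then the remainders of $\xi$ after $j$ digits are
exactly $q^j\xi\pm\eta_j$ for $1\le j\le8$. In particular, the two branches
meet again at $q^8\xi$.

Let $C$ be the self-similar set generated by the two maps
\begin{equation*}
\xi\mapsto q^{-8}\xi\quad\text{and}\quad\xi\mapsto q^{-8}(\eta_6+q^{-2}\xi).
\end{equation*}
Then $0<\dim_HC<1$, and $|q^8\xi|\le|\eta_6|/(1-q^{-10})<1/4$ for all
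$\xi\in C$. For such a $\xi$, either $q^8\xi\in C$, or
$q^8\xi=\eta_6+q^{-2}\xi'$ with $\xi'\in C$. In the second case the next two
digits are forced and lead to $\xi'$. All remainders of points of $C$
therefore lie in finitely many similar copies of $C$, whose union is nowhere
dense. So no point of $C$ has a universal expansion, and
\begin{equation*}
\dim_H\nn_q>0=\dim_H\uu_q .
\end{equation*}
\end{example}

\begin{remarks}\mbox{}
\begin{itemize}
\item Let $q$ be smaller than the golden ratio. Then every point of
$(1/q,1]$ is a branching point, and every point of $(0,1/q]$ has a remainder
in $(1/q,1]$. By symmetry, every point of $J^\circ$ has a branching point among
its remainders. If moreover $q$ is not a weak Perron number, then
Proposition~\ref{p41}~(i) and Theorem~\ref{t14}~(ii) give
$\nn_q=\ww_q=\set{0,a}$.
\item Below the golden ratio, Theorem~\ref{t14}~(ii) thus leaves two questions
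about non-Pisot bases: the case of Salem numbers, and whether $\ww_q$ can meet
$J^\circ$ for some other weak Perron number, as it does in the example. By
\cite{EK}, a positive answer to the second question would disprove the
conjecture on gaps mentioned in Section~\ref{s1}.
\end{itemize}
\end{remarks}

\end{document}
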